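# Panel data with nested choices and fixed effects

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the nested logit model for short panels when each individual has an unrestricted fixed effect for every alternative. Conditional likelihood removes these effects from the multinomial logit model, but in the nested model it does not recover the parameter that governs substitution between nests. We show that this parameter is identified from two periods and find its optimal rate of estimation. The main step is a reweighting of moves between nests that cancels the fixed effects up to an explicit third-order error. With continuously distributed covariates, the resulting estimator converges at rate $n^{-3/(6+d)}$, where $d+2$ is the number of alternatives in the two smallest nests. It requires no smoothness in the relation between fixed effects and covariates. We prove a matching lower bound, so the parametric rate is attainable exactly when there are two singleton nests. Otherwise, longer panels bring the exponent arbitrarily close to one half, but no fixed number of periods attains it.

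## 1 Introduction

Many economic choices are made among alternatives that fall into groups of close substitutes. Households choose dwellings within neighborhoods (McFadden, 1978), and consumers choose cars within market segments (Goldberg, 1995). Nested logit is the standard model for such choices. Its nesting parameter determines how much demand stays within a group when one member becomes less attractive. Permanent differences in taste also keep individuals within a group, so a credible estimate of this parameter must allow for them.

This paper asks whether the nesting parameter can be learned from a short panel when permanent tastes are unrestricted. For the multinomial logit model, Chamberlain (1980) removes the fixed effects by conditioning. In the nested model, the choice of a nest depends on its inclusive value, a nonlinear function of the covariates and fixed effects of all its members. The change in the inclusive value over time therefore depends on the fixed effects.

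Our first contribution is an identification result. Moves within a nest identify the ratio of the slope coefficients to the nesting parameter. For moves between nests, we weight each observation by a function of the two alternatives actually chosen. The weighted flows in the two directions then agree up to an error that is cubic in the within-nest dispersion of the index changes. The bound holds for all values of the fixed effects, with constant $1/648$.

The second contribution is the minimax rate for two periods. We construct an estimator with rate $n^{-3/(6+d)}$ and show that no estimator does better. With an outside option and a nest of two products, for example, the optimal rate is $n^{-3/7}$.

Third, we consider longer panels. Unless there are two singleton nests, the best exponent is strictly below one half at every panel length, and it tends to one half as the length grows. We do not determine the exact exponent for more than two periods.

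The closest impossibility results concern binary choice. Chamberlain (2010) shows that, with two periods, the information bound is positive only for logistic errors, and Davezies, D'Haultfœuille and Mugnier (2023) find other tractable error distributions in longer panels. For multinomial choice, Shi, Shum and Song (2018), Khan, Ouyang and Tamer (2021), and Pakes and Porter (2024) leave the error distribution unspecified. Their results concern slopes up to scale and do not determine a nesting parameter. We know of no earlier rate result for that parameter under unrestricted fixed effects.

Our estimator localizes in the covariates, as in Honoré and Kyriazidou (2000), and identification is irregular in the sense of Khan and Tamer (2010). Bonhomme (2012) gives a general theory of exact moment conditions for fixed effects models, and Dhaene and Weidner (2023) study approximate ones. Our weights extend the exponential criterion for binary logit used by Friedman, Hastie and Tibshirani (2000). Their third-order accuracy has the same origin as that of superlative price indices (Diewert, 1976).

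Section 2 sets out the model and Section 3 treats identification. Section 4 presents the estimator and the lower bound. Section 5 covers longer panels and more general nests. Proofs are collected in the appendix.

## 2 Model

There are $J$ alternatives, partitioned into $G\ge2$ known nests $B_1,\dots,B_G$. At least one nest has two or more members. An outside option, if present, is a singleton nest. We label the nests so that $B_1$ and $B_2$ are two of the smallest, and set
$$d=|B_1|+|B_2|-2 .$$

For each individual we observe choices $Y=(Y_1,\dots,Y_T)$ and covariates $X=(X_{jt})$, with $X_{jt}\in\mathbb R^p$. The individual subscript is omitted where possible. The utility of alternative $j$ in period $t$ is
$$U_{jt}=X_{jt}'\beta_0+\lambda_0\alpha_j+\epsilon_{jt}.$$
The error vectors are independent over time and independent of $(X,\alpha)$. They have the nested logit distribution with nesting parameter $\lambda_0\in(0,1]$. The case $\lambda_0=1$ is multinomial logit, and smaller values mean closer substitution within nests. The fixed effects $\alpha=(\alpha_1,\dots,\alpha_J)$ may depend on $X$ in any way, so their scaling by $\lambda_0$ is only a normalization.

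Write $b_0=\beta_0/\lambda_0$ and
$$v_{jt}=X_{jt}'b_0+\alpha_j,\qquad D_{gt}=\sum_{j\in B_g}e^{v_{jt}},\qquad Q_t=\sum_{g=1}^G D_{gt}^{\lambda_0}.$$

**Assumption 1 (Likelihood).** Given $(X,\alpha)$, the choices are independent over time, and for $j\in B_g$,
$$P(Y_t=j\mid X,\alpha)=\frac{e^{v_{jt}}D_{gt}^{\lambda_0-1}}{Q_t}.$$

We take $T=2$ until Section 5.

## 3 Identification

For a candidate value $b$, the change in the index of alternative $j$ is
$$\delta_j(b)=(X_{j2}-X_{j1})'b .$$
Let $\bar\delta_g(b)$ be the average of these changes over $B_g$, and let
$$\rho_g(b)=\max_{j\in B_g}\delta_j(b)-\min_{j\in B_g}\delta_j(b)$$
be their range. The range is zero for a singleton nest. Define the double difference
$$Z(b)=\delta_{Y_2}(b)-\delta_{Y_1}(b).$$
We drop the argument when $b=b_0$. The event $\{Y_1\in B_g,\ Y_2\in B_{g'}\}$ is written $\{g\to g'\}$, and $\Lambda$ is the logistic distribution function.

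For distinct nests, Assumption 1 gives
$$\frac{P(g\to g'\mid X,\alpha)}{P(g'\to g\mid X,\alpha)}=\left(\frac{D_{g'2}/D_{g'1}}{D_{g2}/D_{g1}}\right)^{\lambda_0}. \tag{1}$$
The ratio $D_{g2}/D_{g1}$ is an average of the $e^{\delta_j}$ whose weights depend on $\alpha$. Replacing it by $e^{\bar\delta_g}$ makes an error of order $\rho_g$.

We can do better because the alternatives chosen within the nests carry information about these weights. Define the weighted flow
$$m_{gg'}(X,\alpha)=E\left[\mathbf 1\{g\to g'\}\,e^{-\lambda_0Z/2}\mid X,\alpha\right].$$

**Theorem 1 (Elimination of the fixed effects).** *Under Assumption 1, the following hold for every $(X,\alpha)$.*

1. *If $j\ne k$ belong to the same nest, then*
$$P\big(Y=(j,k)\mid Y\in\{(j,k),(k,j)\},X,\alpha\big)=\Lambda(\delta_k-\delta_j).$$
2. *If $g\ne g'$, then*
$$\left|\log\frac{m_{gg'}(X,\alpha)}{m_{g'g}(X,\alpha)}\right|\le\frac{\lambda_0(1-\lambda_0)(2-\lambda_0)}{144\sqrt3}\left(\rho_g^3+\rho_{g'}^3\right)\le\frac{\rho_g^3+\rho_{g'}^3}{648}.$$

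*Proof.* See Appendix A.1.

Part 1 is Chamberlain's (1980) argument applied within a nest. It identifies $b_0$ under the rank condition in Assumption 4 below, but it does not separate $\beta_0$ from $\lambda_0$. Part 2 supplies the missing scale. Because its bound does not involve $\alpha$, it survives integration over any distribution of the fixed effects.

We apply part 2 to the first two nests, although any pair could be used. Let
$$u=\bar\delta_2-\bar\delta_1,\qquad \rho=\max(\rho_1,\rho_2),$$
and let $\rho_*$ be the second smallest of $\rho_1,\dots,\rho_G$. Note that $\rho_*\le\rho$. Once $b_0$ is known, the data identify the function
$$\Phi_X(\lambda)=\log E\left[\mathbf 1\{2\to1\}e^{-\lambda Z/2}\mid X\right]-\log E\left[\mathbf 1\{1\to2\}e^{-\lambda Z/2}\mid X\right].$$

**Theorem 2 (Identification).** *Suppose that Assumption 1 holds and $b_0$ is identified.*

1. *Whenever $|u|>\rho_1+\rho_2$, the function $\Phi_X$ has a unique real root $\lambda(X)$, and*
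$$|\lambda(X)-\lambda_0|\le\frac{\rho_1^3+\rho_2^3}{648\,(|u|-\rho_1-\rho_2)}.$$
*Hence $\lambda_0$ and $\beta_0$ are point identified if there is $c>0$ such that $P(\rho\le h,\ |u|\ge c)>0$ for all $h>0$.*
2. *Suppose that $X$ is bounded, $\lambda_0<1$, and $\rho_*\ge r>0$ almost surely. There is a distribution of bounded fixed effects under which every $\lambda$ with $|\lambda-\lambda_0|\le cr^3$ is observationally equivalent to $\lambda_0$. Here $c>0$ depends only on $J$, $b_0$, $\lambda_0$ and the bound on $X$.*

*Proof.* See Appendices A.1 and A.3.

The bound in part 1 can be narrow even when the ranges are not small. With $\rho_1=0$, $\rho_2=1$ and $u=2$, a single covariate value determines $\lambda_0$ to within $0.0016$. Part 2 shows that the cubic order cannot be improved.

## 4 Estimation and inference

### 4.1 A two-step estimator

Split the $n$ individuals into sets $I_1$ and $I_2$ of sizes $\lceil n/2\rceil$ and $\lfloor n/2\rfloor$. The first step pools the conditional likelihood contributions of all within-nest moves:
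$$\widehat b\in\arg\max_{b\in\mathcal B}\sum_{i\in I_1}\mathbf 1\{Y_{i1},Y_{i2}\text{ are distinct and in one nest}\}\log\Lambda(Z_i(b)).$$

The second step balances the weighted flows between the two smallest nests. For a bandwidth $h>0$, define
$$w(b)=u(b)\,\mathbf 1\{\rho(b)\le h,\ |u(b)|\ge\sqrt h\},$$
$$\psi(\lambda,b)=\big(\mathbf 1\{2\to1\}-\mathbf 1\{1\to2\}\big)e^{-\lambda Z(b)/2},$$
and
$$\Psi_n(\lambda)=\sum_{i\in I_2}w_i(\widehat b)\,\psi_i(\lambda,\widehat b).$$
The estimator $\widehat\lambda$ minimizes $|\Psi_n|$ over $[-1,2]$, an interval chosen to contain $[0,1]$ in its interior. We set $\widehat\beta=\widehat\lambda\,\widehat b$.

In the following assumptions, $c_0\in(0,1]$ and $C_0>0$ are fixed constants.

**Assumption 2 (Sampling).** The vectors $(Y_i,X_i,\alpha_i)$ are independent and identically distributed.

**Assumption 3 (Bounds).** The set $\mathcal B$ is compact and convex and contains $b_0$. Almost surely, $\|X_{jt}\|\le C_0$ for all $j,t$, and $P(\max_j|\alpha_j|\le C_0\mid X)\ge c_0$.

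The last condition keeps the choice probabilities given $X$ away from zero. It allows unbounded fixed effects, and their distribution may be discontinuous in $X$.

**Assumption 4 (Rank).** Let $r_{jk}=(X_{k2}-X_{k1})-(X_{j2}-X_{j1})$. The matrix $\sum_g\sum_{j,k\in B_g}E[r_{jk}r_{jk}']$ is positive definite.

Every regressor must therefore have some within-nest variation, but no single nest needs to identify $b_0$.

**Assumption 5 (Design).** For every $h\in(0,1]$,

1. $P(\rho\le h,\ |u|\ge c_0)\ge c_0h^d$;
2. $P(\rho_*\le h)\le C_0h^d$.

Assumption 5 describes continuously distributed index changes. It holds with suitable constants if $(\delta_j-\delta_1)_{j\ge2}$ has a bounded density that is bounded away from zero near some point with $\rho=0$ and $u\neq0$. Indeed, $\rho=0$ imposes $d$ linear restrictions, and zero ranges in any other pair of nests impose at least $d$.

Fix $b_0$ and a distribution of $X$ that satisfy these conditions. Let $\mathcal P$ be the class of models obtained as $\lambda_0$ ranges over $(0,1]$ and the conditional distribution of $\alpha$ ranges over all those allowed by Assumption 3.

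**Theorem 3 (Rate of convergence).** *Under Assumptions 1–5, with $h=n^{-1/(6+d)}$,*
$$\widehat b-b_0=O_P(n^{-1/2}),\qquad |\widehat\lambda-\lambda_0|+\|\widehat\beta-\beta_0\|=O_P\big(n^{-3/(6+d)}\big),$$
*uniformly over $\mathcal P$.*

*Proof.* See Appendix A.2.

The rate balances a bias of order $h^3$ against a standard error of order $(nh^d)^{-1/2}$. With the first-order approximation to (1), the same balance would give only $n^{-1/(2+d)}$.

### 4.2 Optimality

The estimator ignores most covariate values and all but one pair of nests. The next result shows that this does not affect the attainable rate.

**Theorem 4 (Lower bound).** *Suppose that Assumptions 1–5 hold, and fix $\lambda_0\in(0,1)$. There are $a>0$, a model $P_0\in\mathcal P$ with nesting parameter $\lambda_0$, and, for all large $n$, a model $P_n\in\mathcal P$ with nesting parameter $\lambda_0+an^{-3/(6+d)}$, such that every estimator $\widetilde\lambda$ satisfies*
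$$\max_{P\in\{P_0,P_n\}}P\left(|\widetilde\lambda-\lambda_P|\ge\frac a2\,n^{-3/(6+d)}\right)\ge\frac14,$$
*where $\lambda_P$ is the nesting parameter of $P$. This holds even if $b_0$ and the distribution of $X$ are known.*

*Proof.* See Appendix A.3.

Assumption 5 implies $b_0\neq0$, so the same lower rate applies to $\beta_0=\lambda_0b_0$. Theorems 3 and 4 show that $n^{-3/(6+d)}$ is the minimax rate. It equals $n^{-1/2}$ if and only if there are two singleton nests.

### 4.3 Inference

When $d\ge1$, the first-step error is negligible relative to the second. A standard error is therefore
$$\widehat s=\frac{\big(\sum_{i\in I_2}w_i(\widehat b)^2\psi_i(\widehat\lambda,\widehat b)^2\big)^{1/2}}{\Psi_n'(\widehat\lambda)}.$$

**Theorem 5 (Asymptotic normality).** *Suppose that Assumptions 1–5 hold and $d\ge1$. If $nh^{\max(2,d)}\to\infty$ and $nh^{d+6}\to0$, then $(\widehat\lambda-\lambda_0)/\widehat s$ converges in distribution to $N(0,1)$.*

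*Proof.* See Appendix A.2.

### 4.4 Computation

1. Fit a binary logit without intercept to the within-nest movers in $I_1$, using the regressors $r_{jk}$.
2. Keep the individuals in $I_2$ who move between $B_1$ and $B_2$ and have $w_i(\widehat b)\neq0$.
3. Solve $\Psi_n(\lambda)=0$ by bisection.

For $h\le1/16$, every retained term of $\Psi_n$ is strictly increasing in $\lambda$. The last step then has at most one solution, provided that some observation is retained.

## 5 Alternative specifications

### 5.1 Longer panels

Now let $T>2$, with the bound in Assumption 3 applying to all periods. The quantities $\delta_j$, $\bar\delta_g$, $u$ and $\rho$ still refer to the first two periods. We use the later periods to estimate the ratios in (1) more accurately.

Suppose that $T\ge2q$ for an integer $q\ge2$. Let $\mathcal T_1=\{3,\dots,q+1\}$ and $\mathcal T_2=\{q+2,\dots,2q\}$. Let $\mathcal E$ be the event that $Y_t\in B_g$ for all $t\in\mathcal T_g$ and $g=1,2$. Define
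$$\xi(b)=\mathbf 1_{\mathcal E}\prod_{t=3}^{2q}\exp\big((X_{Y_t,1}-X_{Y_t,t})'b\big),$$
$$\pi_g(\lambda,b)=\sum_{l=0}^{q-1}\binom{\lambda}{l}\prod_{t\in\mathcal T_g(l)}\left(e^{\delta_{Y_t}(b)-\bar\delta_g(b)}-1\right),$$
where $\mathcal T_g(l)$ consists of the first $l$ elements of $\mathcal T_g$. In the second step of the estimator, replace $\psi$ by
$$\psi^{(q)}(\lambda,b)=\xi(b)\left[\mathbf 1\{2\to1\}e^{\lambda u(b)/2}\pi_2(\lambda,b)-\mathbf 1\{1\to2\}e^{-\lambda u(b)/2}\pi_1(\lambda,b)\right].$$
The covariates in the later periods need not be close to those in the first two.

**Theorem 6.** *Suppose that Assumptions 1–5 hold.*

1. *If $T\ge2q$ and $h=n^{-1/(2q+d)}$, the estimator based on $\psi^{(q)}$ has error $O_P(n^{-q/(2q+d)})$, uniformly over $\mathcal P$.*
2. *Let $T\ge2$ and $d\ge1$. Suppose that, for each non-singleton nest $B_g$ and some $k\in B_g$, the vector*
$$\big((X_{jt}-X_{kt})'b_0:\ j\in B_g\setminus\{k\},\ 1\le t\le T\big)$$
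*has a bounded density. Then for each $\lambda_0\in(0,1)$ there is $\eta>0$ such that the conclusion of Theorem 4 holds with $n^{-1/2+\eta}$ in place of $n^{-3/(6+d)}$.*

*Proof.* See Appendices A.2 and A.3.

### 5.2 General substitution within nests

The third-order cancellation does not depend on the logit form inside a nest. Let $V_{jt}=X_{jt}'\beta_0+\alpha_j$, and suppose that choices are conditionally independent over time with
$$P(Y_t=j\mid X,\alpha)=\frac{e^{W_g(V_t)}\,\partial_jW_g(V_t)}{\sum_{g'}e^{W_{g'}(V_t)}},\qquad j\in B_g. \tag{2}$$
Here $W_g$ depends only on the coordinates in $B_g$, has positive partial derivatives in them, and satisfies $W_g(V+c\mathbf 1)=W_g(V)+c$. This covers nest-specific nesting parameters and further levels of nesting. The functions $W_g$ may also differ across individuals.

**Theorem 7.** *Suppose that (2) holds, $X$ is bounded, and the derivatives of each $W_g$ of orders one to four are bounded. Then the ratio*
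$$\frac{E[\mathbf 1\{g\to g'\}e^{-Z(\beta_0)/2}\mid X,\alpha]}{E[\mathbf 1\{g'\to g\}e^{-Z(\beta_0)/2}\mid X,\alpha]}$$
*has logarithm at most $C(\rho_g(\beta_0)^3+\rho_{g'}(\beta_0)^3)$ in absolute value. The constant depends only on $J$, $\beta_0$ and these bounds.*

*Proof.* See Appendix A.1.

## Appendix A Proofs

The letters $c$ and $C$ denote positive constants that may change from line to line. In A.2 they are uniform over $\mathcal P$. In A.3 they may depend on $\lambda_0$ and $T$. Throughout, $\mu=1-\lambda_0$.

### A.1 Identification

**Proof of Theorem 1.** For $j\in B_g$ and $k\in B_{g'}$,
$$P(Y=(j,k)\mid X,\alpha)=\frac{e^{v_{j1}+v_{k2}}D_{g1}^{-\mu}D_{g'2}^{-\mu}}{Q_1Q_2}. \tag{3}$$
If $g=g'$, the ratio of (3) to the probability of $(k,j)$ is $e^{\delta_k-\delta_j}$. This proves part 1.

For part 2, let $\bar v_j=(v_{j1}+v_{j2})/2$ and
$$K_g(s)=\log\sum_{j\in B_g}e^{\bar v_j+s\delta_j}.$$
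Then $\log D_{g1}=K_g(-1/2)$ and $\log D_{g2}=K_g(1/2)$. Multiply (3) by $e^{\lambda_0(\delta_j-\delta_k)/2}$ and sum over $j$ and $k$. This gives
$$\log(Q_1Q_2\,m_{gg'})=K_g(-\mu/2)-\mu K_g(-1/2)+K_{g'}(\mu/2)-\mu K_{g'}(1/2).$$
With $f_g(s)=K_g(s)-K_g(-s)$, it follows that
$$\log\frac{m_{gg'}}{m_{g'g}}=R_{g'}-R_g,\qquad R_g=f_g(\mu/2)-\mu f_g(1/2).$$

Since $f_g$ is odd, $f_g(0)=f_g''(0)=0$. The linear terms in $R_g$ cancel, and Taylor's formula gives
$$R_g=\frac12\int_0^{1/2}\left[(\mu/2-s)_+^2-\mu(1/2-s)^2\right]f_g'''(s)\,ds .$$
The bracket is nonpositive because $(\mu/2-s)_+\le\mu(1/2-s)$. Its integral is $(\mu^3-\mu)/24$. As $|f_g'''|\le2\sup|K_g'''|$, we obtain
$$|R_g|\le\frac{\mu-\mu^3}{24}\sup_s|K_g'''(s)|. \tag{4}$$

Now $K_g'''(s)$ is the third central moment of a distribution on an interval of length $\rho_g$. We claim that its absolute value is at most $\rho_g^3/(6\sqrt3)$. By scaling and reflection, it suffices to bound $EV^3$ from above when $EV=0$ and $V\in[-a,a']$, with $a,a'\ge0$ and $a+a'=1$.

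The inequality $(V+a)(V-a')\le0$ gives $EV^2\le aa'$. For any real $z$, the inequality $(V-a')(V+z)^2\le0$ gives
$$EV^3\le(a'-2z)EV^2+a'z^2.$$
If $a'\ge2a$, take $z=a$ to get $EV^3\le aa'(a'-a)\le1/(6\sqrt3)$. Otherwise $a'<2/3$, and $z=a'/2$ gives $EV^3\le2/27<1/(6\sqrt3)$. This proves the claim.

Insert the claim in (4), and use
$$\mu-\mu^3=\lambda_0(1-\lambda_0)(2-\lambda_0)\le\frac{2}{3\sqrt3}.$$
Both inequalities in part 2 follow. ∎

**Proof of Theorem 2, part 1.** Theorem 1 bounds $m_{21}/m_{12}$ above and below uniformly in $\alpha$. Integrating over $\alpha$ gives
$$|\Phi_X(\lambda_0)|\le(\rho_1^3+\rho_2^3)/648.$$
On $\{1\to2\}$ we have $|Z-u|\le\rho_1+\rho_2$, and on $\{2\to1\}$ we have $|Z+u|\le\rho_1+\rho_2$. The derivative $\Phi_X'(\lambda)$ is half the difference between a weighted mean of $Z$ on the first event and a weighted mean on the second. Hence
$$|\Phi_X'(\lambda)-u|\le\rho_1+\rho_2\qquad\text{for all }\lambda.$$
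This gives the unique root and its distance from $\lambda_0$. Under the final condition, the distance bound is arbitrarily small on sets of positive probability. Thus $\lambda_0$, and with it $\beta_0=\lambda_0b_0$, is identified. ∎

**Proof of Theorem 7.** In this proof $\delta=\delta(\beta_0)$ and $\rho_g=\rho_g(\beta_0)$. Let $\bar V=(V_1+V_2)/2$ and
$$H_g(s)=W_g(\bar V+s\delta)+\log\sum_{j\in B_g}\partial_jW_g(\bar V+s\delta)\,e^{-s\delta_j}.$$
The weighted flow from $g$ to $g'$ equals $\exp(H_g(-1/2)+H_{g'}(1/2))$, up to a factor common to both directions.

Adding a constant to all $\delta_j$ in $B_g$ leaves $H_g$ unchanged, so we may take $|\delta_j|\le\rho_g$ there. The sum inside the logarithm is then bounded away from zero, and the derivative bounds give $|H_g'''|\le C\rho_g^3$ on $[-1/2,1/2]$. Since $\sum_j\partial_jW_g=1$, we have $H_g'(0)=0$. The quadratic terms cancel in $H_g(1/2)-H_g(-1/2)$, which is therefore at most $C\rho_g^3$ in absolute value. Apply this to both nests. ∎

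### A.2 Rates and asymptotic normality

**The first step.** By Assumption 3, every choice sequence has probability at least $c$ given $X$. On $\mathcal B$, the negative Hessian of the first-step objective is at least
$$c\sum_{i\in I_1}\mathbf 1\{Y_{i1},Y_{i2}\text{ are in one nest}\}\,r_{i,Y_{i1}Y_{i2}}r_{i,Y_{i1}Y_{i2}}'.$$
By Assumption 4 and Chebyshev's inequality, this exceeds $cn$ times the identity with probability tending to one. By Theorem 1, the score at $b_0$ is a sum of bounded independent terms with mean zero, so it is $O_P(\sqrt n)$. Strong concavity gives $\widehat b-b_0=O_P(n^{-1/2})$. Each step is uniform over $\mathcal P$.

The next lemma covers both versions of the second step.

**Lemma 1.** *On $[-1,2]\times\mathcal B$, let $\psi(\lambda,b)$ be uniformly bounded, uniformly Lipschitz in $b$, and continuously differentiable in $\lambda$. Let $\mathcal S$ be a nonempty set of choice sequences. Suppose that*

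1. *$|E[\psi(\lambda_0,b_0)\mid X]|\le C\rho^q$;*
2. *for all small $h$, whenever $w(b)\ne0$,*
$$u(b)\,\partial_\lambda\psi(\lambda,b)\ge c\,u(b)^2\,\mathbf 1\{Y\in\mathcal S\}.$$

*If $h\to0$ and $nh^{\max(2,d)}\to\infty$, then, uniformly over $\mathcal P$, $\Psi_n(\widehat\lambda)=0$ with probability tending to one and*
$$\widehat\lambda-\lambda_0=O_P\big(h^q+(nh^d)^{-1/2}\big).$$

*Proof.* Condition on $I_1$ and on $\|\widehat b-b_0\|\le Mn^{-1/2}$. This event has probability arbitrarily close to one for large fixed $M$. The functions $\rho(b)$ and $u(b)$ are Lipschitz, and $\sqrt n\,h\to\infty$. Thus, for large $n$,
$$\{\rho\le h/2,\ |u|\ge c_0\}\subseteq\{w(\widehat b)\ne0\}\subseteq\{\rho\le2h\}. \tag{5}$$
On the first event, $|u(\widehat b)|\ge c_0/2$. By Assumption 5, both outer events have probability of exact order $h^d$.

The number of individuals in $I_2$ who belong to the first event and have $Y\in\mathcal S$ is binomial with mean at least $cnh^d$. Condition 2 therefore gives, with probability tending to one,
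$$\inf_{\lambda\in[-1,2]}\Psi_n'(\lambda)\ge cnh^d. \tag{6}$$
Condition 1, Lipschitz continuity in $b$, and (5) give
$$|E[\Psi_n(\lambda_0)\mid I_1]|\le Cnh^d(h^q+Mn^{-1/2}),\qquad \operatorname{Var}(\Psi_n(\lambda_0)\mid I_1)\le Cnh^d. \tag{7}$$
Hence $\Psi_n(\lambda_0)/(nh^d)=O_P(h^q+(nh^d)^{-1/2})=o_P(1)$. By (6), with probability tending to one there is a unique root in $[-1,2]$, and it lies within $|\Psi_n(\lambda_0)|/(cnh^d)$ of $\lambda_0$. ∎

**Proof of Theorem 3.** The flows $m_{12}$ and $m_{21}$ are bounded, so Theorem 1 implies $|m_{21}-m_{12}|\le C\rho^3$. This is condition 1 of Lemma 1 with $q=3$.

Let $\mathcal S=\{1\to2\}\cup\{2\to1\}$. If $w(b)\ne0$ and $h\le1/16$, then $2h\le|u(b)|/2$. Also, $Z(b)$ is within $2h$ of $u(b)$ on $\{1\to2\}$ and within $2h$ of $-u(b)$ on $\{2\to1\}$. Consequently
$$u(b)\,\partial_\lambda\psi(\lambda,b)\ge\tfrac14u(b)^2e^{-\lambda Z(b)/2}\,\mathbf 1\{Y\in\mathcal S\},$$
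which gives condition 2. Apply Lemma 1 with $h=n^{-1/(6+d)}$. The result for $\widehat\beta$ follows from those for $\widehat\lambda$ and $\widehat b$. ∎

**Proof of Theorem 5.** Condition as in Lemma 1, and let $s_n^2=\operatorname{Var}(\Psi_n(\lambda_0)\mid I_1)$. By (5), each summand has second moment of exact order $h^d$. By (7), its squared mean is $o(h^d)$. Thus $s_n^2$ has exact order $nh^d$, and
$$|E[\Psi_n(\lambda_0)\mid I_1]|/s_n\le C\big(\sqrt{nh^{d+6}}+Mh^{d/2}\big)\to0 .$$
The summands are bounded and $s_n\to\infty$, so the Lindeberg theorem gives $\Psi_n(\lambda_0)/s_n\to N(0,1)$. Chebyshev's inequality gives
$$s_n^{-2}\sum_{i\in I_2}w_i(\widehat b)^2\psi_i(\lambda_0,\widehat b)^2\to1$$
in probability.

Moving $\lambda$ between $\lambda_0$ and $\widehat\lambda$ multiplies each term of this sum, and each term of $\Psi_n'$, by $1+o_P(1)$ uniformly in $i$. All these terms are nonnegative. The mean value theorem applied to $\Psi_n(\widehat\lambda)=0$ completes the proof. ∎

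**Proof of Theorem 6, part 1.** Fix $(X,\alpha)$. For $t\in\mathcal T_g$ and $j\in B_g$,
$$P(Y_t=j\mid X,\alpha)\,e^{(X_{j1}-X_{jt})'b_0}=e^{v_{j1}}D_{gt}^{\lambda_0-1}/Q_t .$$
Reweight the conditional distribution of $Y$ by $\xi(b_0)$ and normalize it. The choices remain independent, and the distribution of $(Y_1,Y_2)$ is unchanged. For $t\in\mathcal T_g$, the choice $Y_t$ now has distribution $e^{v_{j1}}/D_{g1}$ on $B_g$.

Under this distribution, $e^{\delta_{Y_t}-\bar\delta_g}$ has mean $z_g=e^{-\bar\delta_g}D_{g2}/D_{g1}$. We have $|\log z_g|\le\rho_g\le C$. By Taylor's theorem, $\pi_g(\lambda_0,b_0)$ has mean
$$\sum_{l=0}^{q-1}\binom{\lambda_0}{l}(z_g-1)^l=z_g^{\lambda_0}+O(\rho_g^q).$$
Equation (1) can be written as
$$P(2\to1\mid X,\alpha)\,e^{\lambda_0u/2}z_2^{\lambda_0}=P(1\to2\mid X,\alpha)\,e^{-\lambda_0u/2}z_1^{\lambda_0}.$$
Since $\xi$ is bounded, condition 1 of Lemma 1 holds for $\psi^{(q)}$.

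When $w(b)\ne0$, we have $\pi_g=1+O(h)$, $\partial_\lambda\pi_g=O(h)$ and $|u(b)|\ge\sqrt h$. Moreover, $\xi\ge c$ on $\mathcal E$. Condition 2 follows with $\mathcal S=\mathcal E\cap(\{1\to2\}\cup\{2\to1\})$. Apply Lemma 1. ∎

### A.3 Lower bounds

Fix $\lambda_0\in(0,1)$ and $T\ge2$, and let $X$ be bounded. We construct distributions of the fixed effects that offset a change in the nesting parameter.

Write $x_{jt}=e^{X_{jt}'b_0}$ and $N_{gt}=\sum_{j\in B_g}x_{jt}$. As measurable functions of $X$, choose a reference nest $g_0$ and an alternative $j_g$ in each nest. Put
$$\sigma_{gt}=x_{j_gt}/N_{gt},\qquad\sigma_g=(\sigma_{g1},\dots,\sigma_{gT}).$$

Take $\bar\tau\in(0,1]$ with $\bar\tau(1+2/\lambda_0)\le C_0$, and a finite grid $\mathcal G\subset[0,\bar\tau]$. For $0\le s\le T$, define a matrix $F_s(\sigma,\lambda)$ as follows. Its rows are indexed by $\tau\in\mathcal G$. Its columns are indexed by the pairs $(S,l)$ with $S\subseteq\{1,\dots,T\}$, $|S|=s$ and $0\le l\le s$. Its entries are
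$$\tau^l\prod_{t\in S}(1+\tau\sigma_t)^{\lambda-1}. \tag{8}$$
Define
$$\kappa(\sigma)=\min_s\min_{\|e\|=1}\|F_s(\sigma,\lambda_0)e\|,\qquad \kappa_X=\min_{g\ne g_0}\kappa(\sigma_g).$$

**Lemma 2.** *There is $K<\infty$ such that, for all sufficiently small $|\varepsilon|$, one can choose a conditional distribution of $\alpha$ on $[-C_0,C_0]^J$ with the following properties. The choice probabilities $p_\varepsilon(y\mid X)$ generated by this distribution and $(b_0,\lambda_0+\varepsilon)$ satisfy*
$$p_\varepsilon\ge c,\qquad|p_\varepsilon-p_0|\le C|\varepsilon|,\qquad p_\varepsilon(\cdot\mid X)=p_0(\cdot\mid X)\ \text{ if }\ \kappa_X\ge K|\varepsilon|.$$

*Proof.* Fix $X$ and let $\lambda=\lambda_0+\varepsilon\in(\lambda_0/2,1)$. Choose a set $\mathcal A$ of $T+1$ distinct points in $[1,1+\bar\tau]$. In nest $g$, parametrize the fixed effects by
$$\alpha_j=\lambda^{-1}\log A+\mathbf 1\{j=j_g\}\log(1+\tau),$$
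with $(A,\tau)\in\mathcal A\times\mathcal G$ for $g\ne g_0$ and $(A,\tau)=(1,0)$ for $g=g_0$. These values lie in $[-C_0,C_0]$. The numerator of the probability of $j\in B_g$ is
$$\omega_{jt}=A\,x_{jt}\,(1+\tau\mathbf 1\{j=j_g\})\,N_{gt}^{\lambda-1}(1+\tau\sigma_{gt})^{\lambda-1},$$
and the denominator is $Q_t=\sum_j\omega_{jt}$.

Let $\nu_g$ be positive weights on $\mathcal A\times\mathcal G$ for $g\ne g_0$, and let $\nu_{g_0}$ be the unit mass at $(1,0)$. Give $(A_g,\tau_g)_{g}$ probability proportional to
$$\prod_tQ_t\prod_g\nu_g(A_g,\tau_g).$$
Absorbing the denominators into the mixing distribution in this way is a device also used for binary logit by Davezies, D'Haultfœuille and Laage (2021). Here it gives
$$p_\varepsilon(y\mid X)\ \propto\ \prod_gM_g(y),\qquad M_g(y)=\sum_{A,\tau}\nu_g(A,\tau)\prod_{t:\,y_t\in B_g}\omega_{y_tt}. \tag{9}$$

If $\varepsilon=0$ or $\kappa_X<K|\varepsilon|$, set all the weights equal to one. The probabilities (9) are then bounded below and Lipschitz in $\lambda$, uniformly in $X$.

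Now suppose that $\kappa_X\ge K|\varepsilon|>0$. In the reference nest, replacing $\lambda_0$ by $\lambda$ multiplies each $\omega_{jt}$ by $N_{g_0t}^\varepsilon$. It suffices to choose the other $\nu_g$ so that each $M_g(y)$ is multiplied by $\prod_{t:y_t\in B_g}N_{g_0t}^\varepsilon$. The product in (9) then changes by a factor that does not depend on $y$.

Fix $g\ne g_0$ and write $\nu^{(s)}(\tau)=\sum_A\nu_g(A,\tau)A^s$. Let $\nu_0^{(s)}$ be its value when all weights equal one. If nest $g$ is chosen in $s$ periods, the product of the factors $1+\tau\mathbf 1\{y_t=j_g\}$ is a polynomial in $\tau$ of degree at most $s$, and it does not depend on $\lambda$. It is therefore enough that, for every $s$ and every column $(S,l)$,
$$\big[F_s(\sigma_g,\lambda)'\nu^{(s)}\big]_{S,l}=\prod_{t\in S}\left(\frac{N_{g_0t}}{N_{gt}}\right)^{\varepsilon}\big[F_s(\sigma_g,\lambda_0)'\nu_0^{(s)}\big]_{S,l}. \tag{10}$$

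At $\nu^{(s)}=\nu_0^{(s)}$, the two sides differ by at most $C|\varepsilon|$. For large $K$, the matrix $F_s(\sigma_g,\lambda)$ has full column rank and smallest singular value at least $\kappa_X-C|\varepsilon|\ge\kappa_X/2$. The solution of (10) closest to $\nu_0^{(s)}$ thus satisfies
$$\|\nu^{(s)}-\nu_0^{(s)}\|\le C|\varepsilon|/\kappa_X\le C/K .$$
For each $\tau$, inverting the fixed Vandermonde matrix $(A^s)$ recovers weights $\nu_g(A,\tau)$ within $C/K$ of one. They are positive for large $K$ and measurable in $X$. With these weights, $p_\varepsilon=p_0$. ∎

The models in Lemma 2 belong to $\mathcal P$. Bounding relative entropy by the chi-squared divergence, we find that their $n$-sample distributions satisfy
$$\mathrm{KL}\le Cn\varepsilon^2\,P(\kappa_X<K|\varepsilon|). \tag{11}$$
If the right side is at most $1/2$, Pinsker's inequality bounds their total variation distance by $1/2$. Every test between them then has an error probability of at least $1/4$ under one of the two. Consequently, every estimator errs by at least $|\varepsilon|/2$ with probability at least $1/4$ under one of them. This is Le Cam's two-point argument (Tsybakov, 2009, Chapter 2).

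**Lemma 3.** *For $T=2$, the grid, the reference nest and the alternatives $j_g$ can be chosen so that $\kappa_X\ge c\rho_*^3$.*

*Proof.* Let $g_0$ minimize $\rho_g$. In each nest, choose $j_g$ to maximize $|\sigma_{g2}-\sigma_{g1}|$. The change in $\log(x_{jt}/N_{gt})$ between the two periods is $\delta_j-\log(N_{g2}/N_{g1})$, which has absolute value at least $\rho_g/2$ for some $j$. The shares are bounded away from zero, so $|\sigma_{g2}-\sigma_{g1}|\ge c\rho_g$. It remains to prove that $\kappa(\sigma)\ge c|\theta|^3$, where $\theta=\sigma_2-\sigma_1$ and we may assume $\theta\ne0$.

Let $\mathcal G$ consist of six equally spaced points. The matrices $F_0$ and $F_2$ are Vandermonde matrices with row weights bounded above and below. Their smallest singular values are therefore at least $c$.

For $F_1$, put $z=\tau/(1+\tau\sigma_1)$. A linear combination of its four columns has the form
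$$(1+\tau\sigma_1)^{\lambda_0}f(z),\qquad f(z)=\phi_0+\phi_1z+(\chi_0+\chi_1z)(1+\theta z)^{-\mu}.$$
The map from the original coefficients to $(\phi_0,\phi_1,\chi_0,\chi_1)$ is bounded with bounded inverse. The six values of $z$ are uniformly separated, and $1+\theta z\in[1/2,2]$ on the interval they span.

Let $L$ be the maximum of $|f|$ at these six values. Apply the mean value theorem for second divided differences to the first three and to the last three. This gives two points, at distance at least $c$ from each other, at which $|f''|\le CL$. Direct differentiation gives
$$f''(z)=\mu\theta(1+\theta z)^{-\mu-2}\left[(1+\mu)\theta\chi_0-2\chi_1-\lambda_0\theta\chi_1z\right].$$
The slope and intercept of the bracket are therefore at most $CL/|\theta|$ in absolute value. The slope gives $|\chi_1|\le CL/\theta^2$, and the intercept then gives $|\chi_0|\le CL/|\theta|^3$. Evaluating $f$ at two grid points gives the same bound for $\phi_0$ and $\phi_1$. Thus $L$ is at least $c|\theta|^3$ times the norm of the coefficients. ∎

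**Proof of Theorem 2, part 2.** If $\rho_*\ge r$ almost surely, Lemmas 2 and 3 give $p_\varepsilon=p_0$ almost surely for all $|\varepsilon|\le cr^3$. ∎

**Proof of Theorem 4.** By Lemma 3 and Assumption 5, the right side of (11) is at most $Cn|\varepsilon|^{2+d/3}$ for small $|\varepsilon|$. At $\varepsilon=an^{-3/(6+d)}$ this equals $Ca^{2+d/3}$, which is below $1/2$ for small $a$. ∎

**Proof of Theorem 6, part 2.** Since $d\ge1$, at most one nest is a singleton. Take $g_0$ to be a nest of minimum size, so that all other nests are non-singletons. In each of these, let $j_g$ be the alternative $k$ in the statement.

The vector $\sigma_g$ has a bounded density. To see this, fix one $j\in B_g\setminus\{k\}$ and replace the coordinates $(X_{jt}-X_{kt})'b_0$ by $\sigma_{gt}$, for $t=1,\dots,T$. This change of variables is injective, and its Jacobian is bounded away from zero on the bounded support. The remaining coordinates can then be integrated out.

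Next, fix distinct $\sigma_1,\dots,\sigma_T\in(0,1)$. For each $s$, the functions (8) at $\lambda=\lambda_0$ are linearly independent on $[0,\bar\tau]$. Indeed, suppose that
$$\sum_{|S|=s}P_S(\tau)\prod_{t\in S}(1+\tau\sigma_t)^{-\mu}=0$$
for polynomials $P_S$. Analytic continuation around $-1/\sigma_t$ multiplies the terms with $t\in S$ by $e^{-2\pi i\mu}\ne1$ and leaves the others unchanged. The two partial sums must therefore vanish separately. Repeating this for each $t$ isolates every $S$, so all the $P_S$ vanish.

We can thus choose a finite grid $\mathcal G$ on which every $F_s(\sigma,\lambda_0)$ has full column rank at this $\sigma$. With that grid, the function
$$\Delta(\sigma)=\prod_{s=0}^T\det\big(F_s(\sigma,\lambda_0)'F_s(\sigma,\lambda_0)\big)$$
is real analytic on a connected neighborhood of $[0,1]^T$ and is not identically zero. The entries are bounded, so $\kappa(\sigma)^2\ge c\Delta(\sigma)$.

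By the Weierstrass preparation theorem, near any zero and after a linear change of coordinates, $\Delta$ is a nonvanishing function times a monic polynomial in one coordinate. A monic polynomial of degree $m$ has absolute value below $t$ on a set of length at most $2mt^{1/m}$. Compactness and Fubini's theorem therefore give $\gamma>0$ such that, for small $t$,
$$\operatorname{vol}\{\sigma\in[0,1]^T:\Delta(\sigma)<t^2\}\le Ct^\gamma .$$
Since each $\sigma_g$ has a bounded density, $P(\kappa_X<K|\varepsilon|)\le C|\varepsilon|^\gamma$. Apply (11) with $\varepsilon=an^{-1/(2+\gamma)}$ and small $a$. The result follows with $\eta=1/2-1/(2+\gamma)$. ∎
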